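\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\New}{New}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\CH}{CH}

\begin{document}

\title{Fradelizi's inequality for all monotone valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $1\leq i\leq k<n$, that $E$ is a $k$-dimensional subspace of $\R^n$, and that $\varphi\neq0$ is a monotone, translation invariant valuation on $E$, homogeneous of degree $i$. We show that every convex body $K\subset\R^n$ with centroid at the origin satisfies
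\begin{align*}
\varphi(K\cap E)\geq\left(\frac{i+1}{n+1}\right)^i\max_{x\in K}\varphi\big((K-x)\cap E\big).
\end{align*}
The constant is optimal for each individual $\varphi$, and we find all cases of equality. This extends theorems of Fradelizi (volume) and of Stephen and Yaskin (intrinsic volumes), and it covers all mixed volumes. We also obtain sharp bounds for the distribution of $\varphi$ over parallel sections, and for half-sections through the centroid. The main tool is a symmetrization built from Newton--Okounkov bodies.
\end{abstract}

\maketitle

\section{Introduction}

By a convex body in $\R^n$ we mean a compact convex set $K$ with interior points. Its centroid is $\vol_n(K)^{-1}\int_K x\,dx$. We write $G(n,k)$ for the set of $k$-dimensional subspaces of $\R^n$, and $K|E$ for the orthogonal projection of $K$ onto $E$. Confirming a conjecture of Makai and Martini \cite{MM}, Fradelizi \cite{F} showed that if the centroid of $K$ is the origin $o$ and $E\in G(n,k)$, then
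\begin{align}\label{Frad}
\vol_k(K\cap E)\geq\left(\frac{k+1}{n+1}\right)^k\max_{x\in K}\vol_k\big((K-x)\cap E\big).
\end{align}
He also determined the extremal bodies. Stephen and Yaskin \cite{SY} extended (\ref{Frad}) to the intrinsic volumes $V_i$, $1\leq i\leq k$:
\begin{align}\label{SY}
V_i(K\cap E)\geq\left(\frac{i+1}{n+1}\right)^i\max_{x\in K}V_i\big((K-x)\cap E\big).
\end{align}
For later work on volumes, including functional versions and hyperplanes that miss the centroid, see \cite{AMMY,LY}.

The proof of (\ref{SY}) estimates one $i$-dimensional projection at a time. It therefore applies to averages of the functionals $L\mapsto\vol_i(L|F)$, but it does not reach, for instance, the mixed area with a triangle. We show that no such integral representation is needed.

A real function $\varphi$ on the non-empty compact convex subsets of $E$ is a valuation if
\begin{align*}
\varphi(L\cup L')+\varphi(L\cap L')=\varphi(L)+\varphi(L')
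\end{align*}
whenever $L\cup L'$ is convex. It is monotone if $L\subset L'$ implies $\varphi(L)\leq\varphi(L')$. Let $\cM_i(E)$ be the cone of monotone, translation invariant valuations satisfying $\varphi(tL)=t^i\varphi(L)$ for $t\geq0$. Our main result is the following.

\begin{thm}\label{Thm1}
Let $1\leq i\leq k<n$, $E\in G(n,k)$, and $0\neq\varphi\in\cM_i(E)$. If $K\subset\R^n$ is a convex body with centroid at the origin, then
\begin{align}\label{main}
\varphi(K\cap E)\geq\left(\frac{i+1}{n+1}\right)^i\max_{x\in K}\varphi\big((K-x)\cap E\big).
\end{align}
For each $\varphi$, the constant cannot be increased. Equality holds if and only if there is a $(k-i)$-dimensional subspace $N\subset E$ such that
\begin{itemize}
\item[(i)] $\varphi$ is a constant multiple of $L\mapsto\vol_i\big(L|(E\cap N^\perp)\big)$, and
\item[(ii)] $K=\conv(A\cup B)$, where $A$ and $B$ are compact convex sets of dimensions $i$ and $n-i-1$, the set $A$ lies in a translate of $E$, and the affine hull of $B$ contains a translate of $N$.
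\end{itemize}
\end{thm}

\begin{rem*}
The choice $\varphi=V_i$ gives (\ref{SY}), and shows that (\ref{SY}) is always strict when $i<k$. One may also take any mixed volume $\varphi(L)=V(L[i],C_1,\dots,C_{k-i})$ in $E$, with no symmetry assumption on the $C_j$. The theorem is not confined to mixed volumes; see \cite{Be} on the failure of the monotone version of McMullen's conjecture. In particular, no Brunn--Minkowski inequality is assumed for $\varphi$.
\end{rem*}

The method also controls the sections through all other points of $K$.

\begin{thm}\label{Thm2}
Let $i,k,n,E,\varphi$ be as in Theorem \ref{Thm1}. Let $K\subset\R^n$ be any convex body, and put $M=\max_{x\in K}\varphi((K-x)\cap E)$. For $0<r<1$,
\begin{align*}
\frac{\vol_n\big\{x\in K:\varphi\big((K-x)\cap E\big)\geq r^iM\big\}}{\vol_n(K)}
\geq\sum_{j=0}^i\binom nj r^j(1-r)^{n-j}.
\end{align*}
The bound is optimal for each $\varphi$ and each $r$.
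\end{thm}

For a unit vector $\xi$, let $\xi^+=\{x:\langle x,\xi\rangle\geq0\}$. If $K$ has centroid $o$ and $\xi\in E$, then $\xi^+$ contains at least the fraction $(k/(n+1))^k$ of the volume of $K\cap E$, and likewise of $K|E$. This is due to Gr\"unbaum \cite{Gr} for $k=n$, to Stephen and Zhang \cite{SZ} for projections, and to Myroshnychenko, Stephen, and Zhang \cite{MSZ} for sections. These inequalities hold for all monotone valuations too, and the half-section can even be compared with the largest parallel section.

\begin{thm}\label{Thm3}
Let $1\leq i\leq k\leq n$, $E\in G(n,k)$, $0\neq\varphi\in\cM_i(E)$, and $\xi\in S^{n-1}\cap E$. If $K\subset\R^n$ is a convex body with centroid at the origin, then
\begin{align}
\varphi(K\cap E\cap\xi^+)&\geq\left(\frac{i}{n+1}\right)^i\max_{x\in K}\varphi\big((K-x)\cap E\big),\label{half1}\\
\varphi\big((K|E)\cap\xi^+\big)&\geq\left(\frac{i}{n+1}\right)^i\varphi(K|E).\label{half2}
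\end{align}
Both constants are optimal for each $\varphi$ and each $\xi$.
\end{thm}

All three theorems come from Proposition \ref{Sym}. It provides a volume preserving symmetrization $\Delta$ such that every $\varphi\in\cM_i(E)$ is bounded below by a multiple of a projection volume of $\Delta(L)$, with equality at a prescribed polytope. The body $\Delta(L)$ is a Newton--Okounkov body \cite{KK,LM}. When $\varphi$ is a mixed volume, this lower bound is implicit in the proof by Jiang and Li \cite[Section 3]{JL} of the reverse Khovanskii--Teissier inequality. They restrict to a subvariety which represents $\varphi$. A general valuation comes with no such subvariety, so we instead degenerate a cycle which represents $L$, and prove that $\varphi$ is non-negative on every piece of the limit. For earlier connections between valuations and intersection theory, see \cite{FS,DX}.

Section 2 collects background material. Sections 3 and 4 construct the symmetrization, and are the only ones that use algebraic geometry. Theorems \ref{Thm1} and \ref{Thm2} are proved in Section 5, and Theorem \ref{Thm3} in Section 6.

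\section{Preliminaries}

Let $\varphi\in\cM_i(\R^k)$, $1\leq i\leq k$. It vanishes on points, so $\varphi\geq0$. We use the following classical results of McMullen \cite{Mc} and Hadwiger; see \cite[Sections 6.3 and 6.4]{Sc}.

First, $\varphi$ is continuous in the Hausdorff metric. It is the diagonal of a continuous symmetric function $\varphi(L_1,\dots,L_i)$ which is Minkowski linear in each variable. We extend this function multilinearly to differences of support functions $h_L$, which include all of $C^\infty(S^{k-1})$. The notation $L[j]$ means that $L$ is repeated $j$ times. For fixed $Q$, the map $L\mapsto\varphi(Q,L[i-1])$ is a continuous, translation invariant valuation of degree $i-1$.

Second, a continuous, translation invariant valuation of degree $j$ on a $j$-dimensional space is a multiple of volume. Thus $\varphi$ vanishes on sets of dimension less than $i$, and $\varphi=\Kl_\varphi(F)\vol_i$ on subsets of $F\in G(k,i)$, with $\Kl_\varphi$ continuous.

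Third, the average of $\varphi$ over $SO(k)$ is a multiple of $V_i$. The multiple is positive if $\varphi\neq0$, and then $\Kl_\varphi>0$ on a non-empty open subset of $G(k,i)$.

For $1\leq i<n$, let $\beta$ be a random variable with density proportional to $s^i(1-s)^{n-i-1}$ on $[0,1]$. Then
\begin{align}\label{beta}
\Ex\beta=\lambda:=\frac{i+1}{n+1},\qquad \Prob(\beta>r)=\sum_{j=0}^i\binom nj r^j(1-r)^{n-j}.
\end{align}
The next comparison is of a kind going back to Berwald \cite{Bw}. The idea of combining such an estimate with Jensen's inequality is taken from \cite{F}.

\begin{lem}\label{Comp}
Let $m=n-i$, and let $q\geq0$ be a concave function on a bounded convex set $\Omega\subset\R^m$ with interior points. Suppose $q(z_0)\geq1$ for some $z_0\in\Omega$. If $\mathbf z\in\Omega$ is a random point with density proportional to $q^i$, then
\begin{align*}
\Prob\big(q(\mathbf z)>r\big)\geq\Prob(\beta>r)\qquad\mbox{for }0<r<1.
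\end{align*}
\end{lem}

\begin{proof}
Put $v(s)=\vol_m\{q>s\}$. For $0\leq s<t<1$, the homothety with centre $z_0$ and ratio $(1-t)/(1-s)$ maps $\{q>s\}$ into $\{q>t\}$. So $v(s)/(1-s)^m$ is positive and non-decreasing on $[0,1)$. If $c$ is its value at $r$, then integration by parts gives
\begin{align*}
\int_{\{q>r\}}q^i&=r^iv(r)+\int_r^\infty is^{i-1}v(s)\,ds\geq cm\int_r^1s^i(1-s)^{m-1}\,ds,\\
\int_{\{q\leq r\}}q^i&=\int_0^r is^{i-1}\big(v(s)-v(r)\big)\,ds\leq cm\int_0^rs^i(1-s)^{m-1}\,ds.
\end{align*}
The claim follows by comparing the two lines.
\end{proof}

\begin{rem}\label{Join}
Suppose $K=\conv(A\cup B)$ is a convex body in $\R^n$, where $A$ and $B$ are compact convex sets of dimensions $j$ and $n-j-1$. Their direction spaces are then independent and span a hyperplane. The slices of $K$ parallel to it are the sets $sA+(1-s)B$, $0\leq s\leq1$, with volumes proportional to $s^j(1-s)^{n-j-1}$. Hence the centroid of $K$ is $\frac{j+1}{n+1}a+\frac{n-j}{n+1}b$, where $a,b$ are the centroids of $A,B$. When $j=i$, the parameter $s$ of a uniform random point of $K$ is distributed as $\beta$.
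\end{rem}

\section{Monotone Valuations of Polytopes}

Throughout this section, $1\leq i<k$ and $\varphi\in\cM_i(\R^k)$. For a compact convex set $P$, the functional
\begin{align*}
Q\mapsto\varphi(Q,P[i-1])=\frac1i\,\frac{d}{dt}\Big|_{t=0^+}\varphi(P+tQ)
\end{align*}
is Minkowski linear and monotone. Differences of support functions are dense in $C(S^{k-1})$, so by the Riesz theorem there is a unique measure $\mu_P\geq0$ on $S^{k-1}$ with
\begin{align*}
\varphi(Q,P[i-1])=\int h_Q\,d\mu_P.
\end{align*}
The following locality property is a form of a result of Alesker \cite{Al}. We include a proof.

\begin{lem}\label{Local}
If $h_P=h_{P'}$ on an open set $U\subset S^{k-1}$, then $\mu_P=\mu_{P'}$ on $U$.
\end{lem}

\begin{proof}
We may assume $i\geq2$. Let $f,g\geq0$ be smooth functions on $S^{k-1}$ with disjoint supports, let $L$ be compact and convex, and put $h=h_L+\delta$ with $\delta>0$. For small $s,t\geq0$, the function $h+sf+tg$ is the support function of a body $L_{s,t}$. Clearly $L_{s,0}\cap L_{0,t}=L_{0,0}$. If $x\in L_{s,t}$, then $\{u\in S^{k-1}:\langle x,u\rangle>h(u)\}$ is connected and is covered by $\{f>0\}$ and $\{g>0\}$. It lies in one of them, so $x\in L_{s,0}$ or $x\in L_{0,t}$. Therefore
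\begin{align*}
\varphi(L_{s,t})+\varphi(L_{0,0})=\varphi(L_{s,0})+\varphi(L_{0,t}).
\end{align*}
Taking the coefficient of $st$ and letting $\delta\to0$ gives $\varphi(f,g,L[i-2])=0$. This extends to signed $f,g$, since they are differences of non-negative smooth functions with slightly larger supports.

Now let $f\in C_c^\infty(U)$. Average $h_P$ and $h_{P'}$ against a smooth probability density on $SO(k)$ supported near the identity. This produces sets $R,R'$ with smooth support functions, and the support of $g=h_R-h_{R'}$ is disjoint from that of $f$. Hence
\begin{align*}
\varphi(f,R[i-1])-\varphi(f,R'[i-1])=(i-1)\int_0^1\varphi\big(f,g,(tR+(1-t)R')[i-2]\big)\,dt=0.
\end{align*}
Let the density concentrate at the identity, so that $R\to P$ and $R'\to P'$.
\end{proof}

Let $\Sigma$ be a complete fan of pointed cones in $\R^k$, and let $\Sigma(j)$ be the set of its $j$-dimensional cones. Choose a generator $u_\rho$ of each ray $\rho\in\Sigma(1)$. Let $\cP(\Sigma)$ consist of the polytopes whose support functions are linear on each cone of $\Sigma$. For $P\in\cP(\Sigma)$, denote by $P^\sigma$ the face of $P$ exposed by the vectors in the relative interior of $\sigma$.

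\begin{lem}\label{Faces}
There are numbers $b_{\sigma\rho}\geq0$ and $c_\tau\geq0$ such that, for all $P,Q\in\cP(\Sigma)$,
\begin{align}
\varphi(Q,P[i-1])&=\sum_{\sigma\in\Sigma(k-i+1)}\ \sum_{\rho\subset\sigma}b_{\sigma\rho}\,h_Q(u_\rho)\vol_{i-1}(P^\sigma),\label{faces1}\\
\varphi(P)&=\sum_{\tau\in\Sigma(k-i)}c_\tau\vol_i(P^\tau).\label{faces2}
\end{align}
\end{lem}

\begin{proof}
The functions of $(Q,P)$ allowed on the right of (\ref{faces1}) form a finitely generated cone, which is closed under pointwise limits. We may therefore replace $\varphi$ by its average against a bounded probability density on $SO(k)$. After this replacement, $CV_i-\varphi$ is monotone for some $C$. Consequently $\mu_P$ is at most a constant times the area measure $S_{i-1}(P,\cdot)$. That measure is a combination of $(k-i)$-dimensional spherical measures on the normal cones of the $(i-1)$-faces of $P$; see \cite[Section 4.2]{Sc}. Thus $\mu_P$ is concentrated on the sets $\sigma^\circ=S^{k-1}\cap\operatorname{relint}\sigma$, $\sigma\in\Sigma(k-i+1)$.

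Near $\sigma^\circ$ we have $h_P=h_{P^\sigma}$, and $P^\sigma$ lies in a translate of the $(i-1)$-dimensional space $\sigma^\perp$. Let $U_\sigma$ be a unit cube in $\sigma^\perp$. By Lemma \ref{Local} and the characterization of volume,
\begin{align*}
\mu_P=\mu_{P^\sigma}=\vol_{i-1}(P^\sigma)\,\mu_{U_\sigma}\qquad\mbox{on }\sigma^\circ.
\end{align*}
The vector $\int_{\sigma^\circ}u\,d\mu_{U_\sigma}(u)$ lies in $\sigma$, so it equals $\sum_{\rho\subset\sigma}b_{\sigma\rho}u_\rho$ for some $b_{\sigma\rho}\geq0$. Since $h_Q$ is linear on $\sigma$, this proves (\ref{faces1}).

For (\ref{faces2}), define $\widehat\varphi\in\cM_{i+1}(\R^{k+1})$ by
\begin{align*}
\widehat\varphi(L)=\int_\R\varphi\big(\{x\in\R^k:(x,t)\in L\}\big)\,dt,\qquad\varphi(\emptyset):=0.
\end{align*}
With $I=[o,e_{k+1}]$, we have $\widehat\varphi(P+tI)=t\varphi(P)$, and so $\varphi(P)=(i+1)\widehat\varphi(I,P[i])$. Apply (\ref{faces1}) to $\widehat\varphi$ and the product of $\Sigma$ with the fan $\{\R_-,\{0\},\R_+\}$. The function $h_I$ vanishes on every ray except $\R_+e_{k+1}$. Only the cones $\tau\times\R_+$ with $\tau\in\Sigma(k-i)$ contribute, and we obtain (\ref{faces2}).
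\end{proof}

We now pass to toric varieties, for which our reference is \cite{Fu2}. Let $T=(\C^*)^k$, and let $X\supset T$ be a smooth projective toric variety with fan $\Sigma$. We choose signs so that fans consist of outer normal cones, and take each $u_\rho$ primitive. A cone $\sigma$ determines an orbit closure $X_\sigma$ of codimension $\dim\sigma$; for a ray we write $D_\rho=X_\rho$. The real Chow ring $\CH^*(X)$ is generated by the $D_\rho$. Each $D_\rho$ is smooth, and the restriction $\CH^*(X)\to\CH^*(D_\rho)$ is surjective.

For $P\in\cP(\Sigma)$ put $D_P=\sum_\rho h_P(u_\rho)D_\rho$. The vectors $(h_P(u_\rho))_\rho$ fill a cone with interior points in $\R^{\Sigma(1)}$, so the classes $D_P^j$ span $\CH^j(X)$. There are constants $\gamma_\sigma>0$ with
\begin{align}\label{degree}
D_P^j\cdot X_\sigma=\gamma_\sigma\vol_j(P^\sigma),\qquad\sigma\in\Sigma(k-j).
\end{align}
If $P$ is a lattice polytope, then $\mathcal O(D_P)$ is globally generated. Its space of sections is the space $W_P$ of Laurent polynomials with exponents in $P$.

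Call a closed algebraic set $Z\subset X$ \emph{$j$-thin} if, for every torus orbit $O$, the set $Z\cap O$ is empty or has codimension at least $j$ in $O$. We need three facts.
\begin{itemize}
\item[(T1)] If $\Sigma$ is refined, the preimage of a $j$-thin set is $j$-thin. Indeed, each new orbit maps onto an old one with fibres of constant dimension.
\item[(T2)] For a lattice polytope $P\in\cP(\Sigma)$, the zero scheme of $i$ generic sections of $\mathcal O(D_P)$ is $i$-thin and has class $D_P^i$, by global generation. By (T1), this remains true for the same sections after any refinement.
\item[(T3)] If $H\subset T$ is a closed algebraic set of codimension at least $j$, then its closure is $j$-thin after a suitable smooth projective refinement of $\Sigma$.
\end{itemize}
Fact (T3) is the good compactification theorem of De Concini and Procesi \cite{DP}; see also \cite{Kh}. It is often stated as saying that $\overline H$ misses the orbits of dimension less than $j$. The two forms agree: since orbits are affine, a closed subvariety of an orbit with dimension $e>0$ has a boundary of dimension $e-1$, which lies in smaller orbits.

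\begin{prop}\label{Pos}
There is a linear functional $\ell$ on $\CH^i(X)$ with $\ell(D_P^i)=\varphi(P)$ for all $P\in\cP(\Sigma)$. It satisfies $\ell([Z])\geq0$ for every irreducible $Z\subset X$ of codimension $i$ which is either
\begin{itemize}
\item[(a)] $i$-thin, or
\item[(b)] $(i-1)$-thin and disjoint from $T$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\ell(\alpha)=\sum_\tau c_\tau\gamma_\tau^{-1}\,\alpha\cdot X_\tau$. By (\ref{faces2}) and (\ref{degree}), $\ell(D_P^i)=\varphi(P)$. In case (a), each $Z\cap X_\tau$ is finite, so $[Z]\cdot X_\tau\geq0$.

Differentiating $\ell((D_P+tD_Q)^i)=\varphi(P+tQ)$ gives $\ell(D_QD_P^{i-1})=\varphi(Q,P[i-1])$. Compare the coefficients of $h_Q(u_\rho)$ with those in (\ref{faces1}). As the classes $D_P^{i-1}$ span $\CH^{i-1}(X)$, we get
\begin{align}\label{boundary}
\ell(D_\rho\,\alpha)=\sum_{\sigma\in\Sigma(k-i+1),\ \sigma\supset\rho}b_{\sigma\rho}\gamma_\sigma^{-1}\,\alpha\cdot X_\sigma\qquad\mbox{for all }\alpha\in\CH^{i-1}(X).
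\end{align}
In case (b), $Z$ lies in some $D_\rho$. Choose $\alpha$ whose restriction to $D_\rho$ is the class of $Z$ there. Then $[Z]=D_\rho\,\alpha$ in $X$. For $\sigma$ as in (\ref{boundary}), $\alpha\cdot X_\sigma$ is the intersection number of $Z$ and $X_\sigma$ inside $D_\rho$. It is non-negative, because $\dim X_\sigma=i-1$ and so $Z\cap X_\sigma$ is finite.
\end{proof}

\section{A Symmetrization for Monotone Valuations}

\begin{prop}\label{Sym}
Let $1\leq i\leq k$, let $F=\R^i\times\{o\}\subset\R^k$, and let $A\subset\R^k$ be a $k$-dimensional polytope with rational vertices. There is a translation invariant, inclusion preserving map $\Delta$ from convex bodies in $\R^k$ to convex bodies in $\R^k$ such that
\begin{itemize}
\item[(a)] $\Delta(tL)=t\Delta(L)$ for $t>0$, and $\Delta(L+L')\supset\Delta(L)+\Delta(L')$;
\item[(b)] $\vol_k(\Delta(L))=\vol_k(L)$;
\item[(c)] $\vol_i(\Delta(A)\cap F)>0$, and every $\varphi\in\cM_i(\R^k)$ satisfies
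\begin{align*}
\varphi(L)\geq\frac{\vol_i\big(\Delta(L)|F\big)}{\vol_i\big(\Delta(A)\cap F\big)}\,\varphi(A).
\end{align*}
\end{itemize}
\end{prop}

For $i=k$, let $\Delta(L)$ be the centred ball with the volume of $L$. Then (a) is the Brunn--Minkowski inequality, and (c) holds because $\varphi$ is a multiple of volume. Assume from now on that $i<k$. The statement is unchanged when $A$ is dilated or translated, so we take $A$ to be a lattice polytope containing $o,e_1,\dots,e_k$.

Fix a smooth projective fan $\Sigma_A$ with $A\in\cP(\Sigma_A)$, and generic $f_1,\dots,f_i\in W_A$. The space $W_A$ embeds $T$ in a projective space. By Bertini's theorem,
\begin{align*}
Y=\{z\in T:f_1(z)=\dots=f_i(z)=0\}
\end{align*}
is irreducible of dimension $k-i\geq1$, and the $df_j$ are independent along $Y$. By (T2), for every smooth projective refinement of $\Sigma_A$ the zero scheme of the $f_j$ has no component outside $T$, and
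\begin{align}\label{classY}
[\overline Y]=D_A^i.
\end{align}

Fix $p\in Y$. Complete $t=(f_1,\dots,f_i)$ to local coordinates $(t,w)$ at $p$, taking $w_1,\dots,w_{k-i}$ among the functions $z_j-p_j$. For a Laurent polynomial $s\neq0$, let $\ord(s)\in\Z^k_{\geq0}$ be the lexicographically least exponent in its Taylor series in $(t,w)$. Then $\ord(ss')=\ord(s)+\ord(s')$, monomials in $z$ have order zero, and $\ord(f_j)=e_j$.

The next lemma is the main step. Its proof starts from the rescaling by weights familiar from toric degenerations, as in \cite{An}.

\begin{lem}\label{Degen}
Let $P$ be a lattice polytope and $s_1,\dots,s_r\in W_P\setminus\{0\}$. Let $\alpha_l\in\Z^i$ consist of the first $i$ coordinates of $\ord(s_l)$, and put $d=i!\vol_i(\conv\{\alpha_1,\dots,\alpha_r\})$. Then $\varphi(P)\geq d\,\varphi(A)$ for all $\varphi\in\cM_i(\R^k)$.
\end{lem}

\begin{proof}
We may assume that $d>0$ and that the $\alpha_l$ are distinct. Let $X$ be a smooth projective toric variety whose fan $\Sigma$ refines $\Sigma_A$ and has $P\in\cP(\Sigma)$. Choose generic $g_1,\dots,g_i\in W_P$, and let $Z(g)\subset X$ be their zero scheme.

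\emph{Step 1: a family of equations.} Near $p$, expand $s_l$ in powers of $t$ with coefficients holomorphic in $w$. Its lexicographically first term is $c_l(w)t^{\alpha_l}$, with $c_l\not\equiv0$. Let $R$ be an integer exceeding the coordinate sum of every $\alpha_l$, and put $\omega=(R^{i-1},\dots,R,1)$. Then $\langle\omega,\alpha\rangle>\langle\omega,\alpha_l\rangle$ for every $\alpha\in\Z^i_{\geq0}$ lexicographically larger than $\alpha_l$.

Pick $w^0$ near zero with all $c_l(w^0)\neq0$. Kouchnirenko's theorem \cite{Ko} says that $i$ generic equations with a common set of exponents have $i!$ times as many roots in $(\C^*)^i$ as the volume of the convex hull of that set, all of them non-degenerate. So for generic $a_{jl}\in\C$ the system
\begin{align}\label{system}
\sum_l a_{jl}\,c_l(w^0)\,\zeta^{\alpha_l}=0,\qquad j=1,\dots,i,
\end{align}
has $d$ non-degenerate roots $\zeta\in(\C^*)^i$. For $\epsilon\in\C^*$ define
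\begin{align*}
G_j(z,\epsilon)=(1-\epsilon)\sum_la_{jl}\,\epsilon^{-\langle\omega,\alpha_l\rangle}s_l(z)+\epsilon\,g_j(z).
\end{align*}
Substitute $t=\epsilon^\omega\zeta:=(\epsilon^{\omega_1}\zeta_1,\dots,\epsilon^{\omega_i}\zeta_i)$. Then $G_j$ extends holomorphically to $\epsilon=0$ as a function of $(\zeta,w,\epsilon)$, and at $(w,\epsilon)=(w^0,0)$ it is the left side of (\ref{system}). The implicit function theorem gives holomorphic solutions $\zeta^1(w,\epsilon),\dots,\zeta^d(w,\epsilon)$ near $(w^0,0)$, with disjoint ranges. The graphs
\begin{align*}
S_\nu=\{(t,w,\epsilon):t=\epsilon^\omega\zeta^\nu(w,\epsilon)\}\subset T\times\C,\qquad\nu=1,\dots,d,
\end{align*}
are pairwise disjoint over $\epsilon\neq0$. Over $\epsilon=0$ they all equal the same open piece of $Y$.

\emph{Step 2: the algebraic family.} Take the irreducible components of $\{G_1=\dots=G_i=0\}\subset T\times\C^*$ on which $\epsilon$ is not constant. Let $\cZ\subset X\times\mathbb P^1$ be the closure of their union, with the reduced structure, and let $\cZ_\epsilon\subset X$ denote its scheme-theoretic fibres. The omitted components lie in finitely many fibres, so $\cZ$ contains every $S_\nu$.

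Each $G_j$ is a section of $\mathcal O(D_P)$ over $X\times\C^*$ which vanishes on $\cZ$. Hence $\cZ_1$ is a closed subscheme of $Z(g)$. Every component of $\cZ$ maps onto $\mathbb P^1$, so it has dimension at most $k-i+1$. Its dimension is also at least $k-i+1$, since there are only $i$ equations. Thus the fibres have pure dimension $k-i$. By \cite[Sections 1.6 and 1.7]{Fu1},
\begin{align}\label{equiv}
[\cZ_0]=[\cZ_1]\ \mbox{ in }\CH^i(X),\qquad\mbox{and the cycle }[Z(g)]-[\cZ_1]\mbox{ is effective.}
\end{align}

Since $Y$ is irreducible and an open piece of it lies in $\cZ_0$, the variety $\overline Y$ is a component of $\cZ_0$. We claim that its multiplicity is at least $d$. By generic flatness, this multiplicity is the length of $\cZ_0\cap\{w=w^1\}$ at the point $(t,w)=(0,w^1)$, for a general $w^1$ near $w^0$. Consider the reduced curve germ $\bigcup_\nu S_\nu\cap\{w=w^1\}$ in $\cZ$. It is finite and flat of degree $d$ over the $\epsilon$-disc, so its fibre at $\epsilon=0$ has length $d$. That fibre is a subscheme of $\cZ_0\cap\{w=w^1\}$, which proves the claim.

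\emph{Step 3: positivity.} Let $H\subset T$ be the Zariski closure of the projection of $\cZ\cap(T\times\C)$, and let $H_0=\cZ_0\cap T$. These sets do not depend on $X$, and they have codimension at least $i-1$ and $i$, respectively. By (T1) and (T3), we may refine $\Sigma$ so that $\overline H$ is $(i-1)$-thin and $\overline{H_0}$ is $i$-thin. By (T2), Step 2 remains valid on the new $X$.

Let $\ell$ be given by Proposition \ref{Pos} on this $X$. Every component of $Z(g)$ is $i$-thin. Every component of $\cZ_0$ lies either in $\overline{H_0}$ or in $\overline H\setminus T$. So $\ell$ is non-negative on all of these components. Now (\ref{equiv}) and (\ref{classY}) give
\[
\varphi(P)=\ell([Z(g)])\geq\ell([\cZ_1])=\ell([\cZ_0])\geq d\,\ell([\overline Y])=d\,\varphi(A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Sym}]
Write $\New(s)$ for the Newton polytope of $s$. Define $\Delta(L)$ as the closure of
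\begin{align*}
\big\{a\ord(s):\ a>0,\ s\neq0,\ a\New(s)+x\subset\inte L\mbox{ for some }x\in\R^k\big\}.
\end{align*}
This map is translation invariant, inclusion preserving, and homogeneous. The closure is unchanged if we require $a$ and $x$ to be rational. Given rational $a,a'$ with common denominator $m$, the polynomial $s''=s^{ma}(s')^{ma'}$ satisfies
\begin{align*}
\tfrac1m\ord(s'')&=a\ord(s)+a'\ord(s'),\\
\tfrac1m\New(s'')&=a\New(s)+a'\New(s').
\end{align*}
This proves (a), which in turn shows that $\Delta(L)$ is convex.

Next, suppose $a\New(s)+x\subset\inte L$, and $m$ is a common denominator of $a$ and $x$. Then $z^{mx}s^{ma}$ has exponents in $mL$ and order $ma\ord(s)$. Conversely, if $s$ has exponents in $mL$, then $a\ord(s)\in\Delta(L)$ for all $0<a<1/m$. Therefore
\begin{align}\label{NO}
\Delta(L)=\overline{\big\{\ord(s)/m:\ m\in\mathbb N,\ s\neq0,\ \New(s)\subset mL\big\}}.
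\end{align}
For a lattice polytope $L$, this is the Newton--Okounkov body of the big and nef divisor $D_L$, with respect to the flag defined at $p$ by the coordinates $(t,w)$. By \cite[Theorem A]{LM}, it is compact and has volume $D_L^k/k!=\vol_k(L)$. Homogeneity extends this to rational polytopes. Approximating a convex body by rational polytopes from inside and outside, we obtain compactness and (b) in general.

Finally, take finitely many points of the set under the bar in (\ref{NO}). After passing to powers, they have the same $m$. Apply Lemma \ref{Degen} with $P\subset mL$ the convex hull of the Newton polytopes involved, and divide by $m^i$. Taking the supremum over all such finite sets yields
\begin{align*}
\varphi(L)\geq i!\,\vol_i\big(\Delta(L)|F\big)\,\varphi(A).
\end{align*}
The polynomials $1,f_1,\dots,f_i$ show that $\Delta(A)$ contains $o,e_1,\dots,e_i$. So $\vol_i(\Delta(A)\cap F)\geq1/i!$, and (c) follows.
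\end{proof}

\section{Monotone Valuations of Sections}

We first describe a construction used in all three proofs. Let $1\leq i\leq k\leq n$ with $i<n$, let $K\subset\R^n$ be a convex body, and let $0\neq\varphi\in\cM_i(E)$. Identify $E$ with $\R^k$, and write
\begin{align*}
K_x=(K-x)\cap E,\qquad M=\max_{x\in K}\varphi(K_x)>0.
\end{align*}
The maximum is attained: if $x_j\to x$, then every Hausdorff limit of the sets $K_{x_j}$ lies in $K_x$, and $\varphi$ is continuous and monotone. Fix a maximizer $x_0$ and put $A_0=K_{x_0}$.

Call a $k$-dimensional rational polytope $A\subset E$ \emph{admissible} if it has a translate in $\inte K$. Shrinking $A_0+x_0$ slightly towards an interior point of $K$, we see that $A_0$ is a limit of admissible polytopes.

Fix an admissible $A$, and take $\Delta$ and $F\subset E$ from Proposition \ref{Sym}. Put
\begin{align*}
\kappa=\vol_i\big(\Delta(A)\cap F\big),\qquad\psi(L)=\Big(\kappa^{-1}\vol_i\big(\Delta(L)|F\big)\Big)^{1/i}.
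\end{align*}
The functional $\psi$ is translation invariant, monotone, and homogeneous of degree one. By the Brunn--Minkowski inequality in $F$, it is concave under Minkowski combinations. Moreover,
\begin{align}\label{minorant}
\psi(A)\geq1\qquad\mbox{and}\qquad\varphi(L)\geq\psi(L)^i\varphi(A).
\end{align}

Now symmetrize every section of $K$. With $D=(\inte K)|E^\perp$, the set
\begin{align*}
K'=\bigcup_{y\in D}\big(y+\Delta(K_y)\big)
\end{align*}
is bounded, and it is convex by Proposition \ref{Sym}(a). On its projection to the $(n-i)$-dimensional space $F^\perp$, define the concave function
\begin{align*}
q(z)=\Big(\kappa^{-1}\vol_i\big(K'\cap(z+F)\big)\Big)^{1/i}.
\end{align*}
Some $K_y$ with $y\in D$ contains a translate of $A$, and there $q(y)\geq1$. Also $q(z)\leq\psi(K_{z|E^\perp})$, because a section parallel to $F$ has at most the volume of the projection onto $F$.

Let $\mathbf x$ be uniform in $K$, and let $\mathbf z$ have density proportional to $q^i$. By Proposition \ref{Sym}(b), the points $\mathbf x|E^\perp$ and $\mathbf z|E^\perp$ have the same distribution. Since $K_x$ is a translate of $K_{x|E^\perp}$, Lemma \ref{Comp} gives
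\begin{align}\label{tail}
\Prob\big(\psi(K_{\mathbf x})>r\big)\geq\Prob\big(q(\mathbf z)>r\big)\geq\Prob(\beta>r),\qquad0<r<1.
\end{align}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Let $A$ be admissible, say $A+x_1\subset K$, and let $0<r<1$. For $x\in r(A+x_1)+(1-r)\inte K$, the section $K_x$ contains a translate of $rA$, so $\psi(K_x)\geq r$. The function $x\mapsto\psi(K_x)$ is concave on $\inte K$, and $\Ex\mathbf x=o$. Jensen's inequality and (\ref{tail}) therefore give
\begin{align*}
\psi(K\cap E)\geq\Ex\,\psi(K_{\mathbf x})\geq\int_0^1\max\left\{\Prob(\beta>r),\ \frac{\vol_n(rA+(1-r)K)}{\vol_n(K)}\right\}dr.
\end{align*}
Use (\ref{minorant}) and let $A\to A_0$. We obtain
\begin{align}\label{refined}
\left(\frac{\varphi(K\cap E)}{M}\right)^{1/i}\geq\int_0^1\max\left\{\Prob(\beta>r),\ \frac{\vol_n(rA_0+(1-r)K)}{\vol_n(K)}\right\}dr.
\end{align}
The right side is at least $\Ex\beta=\lambda$, which proves (\ref{main}).

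\emph{Sharpness.} We use the bodies from \cite{SY}. Write $B_H$ for the unit ball of a subspace $H$. Choose an $i$-dimensional subspace $F_0\subset E$ with $\Kl_\varphi(F_0)>0$, and a unit vector $\eta\in E^\perp$. By Remark \ref{Join}, the body
\begin{align}\label{example}
K^\epsilon=\conv\Big(\big(B_{F_0}-(1-\lambda)\eta\big)\cup\big(\epsilon B_{F_0^\perp\cap\eta^\perp}+\lambda\eta\big)\Big)
\end{align}
has centroid $o$. If $x$ lies in its slice with parameter $s$, then up to translations $(K^\epsilon-x)\cap E$ lies between $sB_{F_0}$ and $sB_{F_0}+\epsilon B_E$. Hence
\begin{align}\label{limit}
\varphi\big((K^\epsilon-x)\cap E\big)-s^i\varphi(B_{F_0})\to0\qquad\mbox{as }\epsilon\to0^+,
\end{align}
uniformly in $x$. The origin has parameter $\lambda$, so the constant $\lambda^i$ is optimal.

\emph{Sufficiency of (i) and (ii).} Assume these conditions. By Remark \ref{Join}, $E$ is the direct sum of $N$ and the direction space of $A$. For $x\in sA+(1-s)B$, the section $K_x$ is a translate of $sA$ plus a subset of $N$. By (i), $\varphi(K_x)$ is a fixed multiple of $s^i$. The centroid has $s=\lambda$, so equality holds in (\ref{main}).

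\emph{Necessity of (i) and (ii).} Suppose $\varphi(K\cap E)=\lambda^iM$. Since $\varphi(A_0)>0$, we have $\dim A_0\geq i$. If $\dim A_0>i$, the expansion into mixed volumes gives
\begin{align*}
\vol_n(rA_0+(1-r)K)\geq c\,r^{i+1}(1-r)^{n-i-1}
\end{align*}
with $c>0$. On the other hand, $\Prob(\beta>r)=O((1-r)^{n-i})$ as $r\to1$. The right side of (\ref{refined}) would then exceed $\lambda$. Thus $A_0$ spans an $i$-dimensional subspace $F_0\subset E$.

On $\Omega=K|F_0^\perp$ consider the concave, upper semicontinuous function
\begin{align*}
q_0(z)=\left(\frac{\vol_i(K\cap(z+F_0))}{\vol_i(A_0)}\right)^{1/i},
\end{align*}
and put $\bar q(x)=q_0(x|F_0^\perp)$ and $z_0=x_0|F_0^\perp$. Because $\varphi$ is a multiple of volume on $F_0$,
\begin{align*}
M\bar q(x)^i=\varphi\big((K-x)\cap F_0\big)\leq\varphi(K_x)\qquad\mbox{for }x\in K.
\end{align*}
So $q_0\leq1=q_0(z_0)$, and $\bar q\leq\lambda$ on $K\cap E$. The point $\mathbf x|F_0^\perp$ has density proportional to $q_0^i$. Jensen's inequality and Lemma \ref{Comp} yield
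\begin{align*}
\lambda\geq\bar q(o)\geq\Ex\,\bar q(\mathbf x)\geq\Ex\beta=\lambda.
\end{align*}
It follows that $\bar q(\mathbf x)$ is distributed as $\beta$, and that $\bar q$ is affine on $\inte K$. By concavity and upper semicontinuity, it is affine on $K$. Its restriction to $E$ has a local maximum at $o$, so $\bar q$ is constant along $E$.

The distribution of $\bar q(\mathbf x)$ shows that $\vol_{n-i}\{q_0\geq s\}=(1-s)^{n-i}\vol_{n-i}(\Omega)$ for $0\leq s<1$. This level set contains $sz_0+(1-s)\Omega$, so the two sets coincide. Thus $\Omega$ is a cone with apex $z_0$ and base $\{q_0=0\}$.

Put $A=A_0+x_0$ and $B=K\cap\{\bar q=0\}$. Let $z$ lie in the base of $\Omega$, and let $0<s<1$. The section of $K$ over $sz_0+(1-s)z$ contains $sA+(1-s)(K\cap(z+F_0))$, and it has the same volume as $sA$. Hence $K\cap(z+F_0)$ is a single point, and the inclusion is an equality. It follows that $\dim B=n-i-1$ and $K=\conv(A\cup B)$.

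Let $W$ be the direction space of $B$. The hyperplane $F_0\oplus W$ is parallel to the level sets of $\bar q$, so it contains $E$. With $N=W\cap E$ we have $E=F_0\oplus N$, and (ii) holds.

The origin is in the relative interior of the slice $\lambda A+(1-\lambda)B$. So $K\cap E$ is a translate of $\lambda(A_0+C)$, for a convex body $C$ in $N$. The assumed equality says that $\varphi(A_0+C)=\varphi(A_0)$. The polynomial $t\mapsto\varphi(A_0+tC)$ is non-decreasing for $t\geq0$, so it is constant. Any compact convex $L\subset E$ has a translate in $a(A_0+C)$ for some $a>0$, and then
\begin{align*}
0\leq\varphi(L+tC)\leq\varphi\big(aA_0+(a+t)C\big)=a^i\varphi(A_0)\qquad\mbox{for all }t\geq0.
\end{align*}
Hence the polynomial $\varphi(L+tC)$ is constant as well. Let $\pi$ be the projection of $E$ onto $F_0$ along $N$. For large $t$, the set $L+tC$ contains a translate of $\pi L$, and $\pi L+tC$ contains a translate of $L$. Therefore $\varphi(L)=\varphi(\pi L)=\Kl_\varphi(F_0)\vol_i(\pi L)$, which is (i).
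\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Given $r<s<1$, choose an admissible $A$ with $s^i\varphi(A)\geq r^iM$. By (\ref{minorant}) and (\ref{tail}),
\begin{align*}
\Prob\big(\varphi(K_{\mathbf x})\geq r^iM\big)\geq\Prob\big(\psi(K_{\mathbf x})>s\big)\geq\Prob(\beta>s).
\end{align*}
Let $s\to r$ and use (\ref{beta}). For the bodies (\ref{example}), Remark \ref{Join} and (\ref{limit}) show that $\varphi(K_{\mathbf x})/M$ converges in distribution to $\beta^i$. So the bound is optimal.
\end{proof}

\begin{rem*}
For $i<k$, monotonicity cannot be weakened to non-negativity, whatever the constant. The valuation $\varphi(L)=\int|u_1\cdots u_k|\,dS_i(L,u)$ is continuous, translation invariant, non-negative, and of degree $i$. It vanishes on $[-1,1]^k$ and is positive on $B_E$. The origin-symmetric body $\conv\big([-1,1]^k\cup(B_E+B_{E^\perp})\big)$ has the cube as its central section, and a translate of $B_E$ as a parallel section.

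Homogeneity, in contrast, is not a real restriction. Bernig and Fu \cite[Theorem 2.12]{BF} proved that the homogeneous components $\varphi_0,\dots,\varphi_k$ of a monotone, translation invariant valuation $\varphi$ are monotone. So for $K$ with centroid $o$ and all $x\in K$,
\begin{align*}
\varphi(K\cap E)\geq\sum_{i=0}^k\left(\frac{i+1}{n+1}\right)^i\varphi_i\big((K-x)\cap E\big).
\end{align*}
\end{rem*}

\section{Gr\"unbaum's Inequality for Monotone Valuations}

\begin{proof}[Proof of Theorem \ref{Thm3}]
The case $i=n$ is Gr\"unbaum's inequality, so let $i<n$. Fix an admissible $A$ and keep the notation from the start of Section 5, extending $q$ by zero. The function
\begin{align*}
u(x)=\psi(K_x\cap\xi^+)
\end{align*}
is concave on $\inte K$, because $K$ is convex and $\psi$ is monotone and concave.

Fix $r>0$ and $y\in D$. Let $e$ be a point of the relative interior of $K_y$ with $u(y+e)\leq r$. It belongs to the cap $L_e=K_y\cap(e+\xi^+)$, and $\psi(L_e)=u(y+e)\leq r$. Thus $\Delta(L_e)$ is a subset of $\Delta(K_y)$ whose sections parallel to $F$ have volume at most $\kappa r^i$. Consequently,
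\begin{align*}
\vol_k(L_e)=\vol_k\big(\Delta(L_e)\big)\leq\kappa\int_{E\cap F^\perp}\min\{r,q(y+a)\}^i\,da.
\end{align*}
The caps $L_e$ are nested, so the same bound holds for the volume of the set of all such $e$. Integrate over $y$ and divide by $\vol_n(K)=\kappa\int q^i$. This gives
\begin{align*}
\Prob\big(u(\mathbf x)\leq r\big)\leq\Ex\min\left\{1,\frac{r^i}{q(\mathbf z)^i}\right\}.
\end{align*}
By Jensen's inequality, Fubini's theorem, and (\ref{tail}),
\begin{align*}
u(o)\geq\Ex\,u(\mathbf x)\geq\Ex\int_0^{q(\mathbf z)}\left(1-\frac{r^i}{q(\mathbf z)^i}\right)dr
=\frac{i}{i+1}\,\Ex\,q(\mathbf z)\geq\frac{i}{n+1}.
\end{align*}
Applying (\ref{minorant}) and letting $A\to A_0$, we get (\ref{half1}).

For (\ref{half2}), replace each section of $K$ parallel to $E^\perp$ by a ball of the same volume centred on $E$, as in \cite{SY}. The resulting convex body has centroid $o$, and its intersection with $E$ is $K|E$. Now apply (\ref{half1}) to it.

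It remains to prove sharpness. Since $\Kl_\varphi>0$ on an open set, there is an $i$-dimensional subspace $F_0\subset E$ with $\Kl_\varphi(F_0)>0$ and $F_0\not\subset\xi^\perp$. Choose $e\in F_0$ with $\langle e,\xi\rangle>0$, and put
\begin{align*}
K^\epsilon=\conv\left(\Big(B_{F_0\cap\xi^\perp}-\frac{n-i+1}{n+1}\,e\Big)\cup\Big(\epsilon B_{F_0^\perp}+\frac{i}{n+1}\,e\Big)\right).
\end{align*}
For $\epsilon>0$ this body has centroid $o$, by Remark \ref{Join}. As $\epsilon\to0^+$, it decreases to the $i$-dimensional cone $K^0\subset F_0$. The sets on the left of (\ref{half1}) and (\ref{half2}) both decrease to $K^0\cap\xi^+$, which is a homothetic copy of $K^0$ with ratio $i/(n+1)$. Since $\varphi(K^\epsilon|E)\geq\varphi(K^\epsilon\cap E)\geq\varphi(K^0)>0$, neither constant can be increased.
\end{proof}

\begin{rem*}
Apply (\ref{half1}) to the volume in each $i$-dimensional subspace of $E$ not orthogonal to $\xi$, and average over these subspaces. For the dual volumes $\widetilde V_i$ in $E$, this gives
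\begin{align*}
\widetilde V_i(K\cap E\cap\xi^+)\geq\left(\frac{i}{n+1}\right)^i\max_{x\in K}\widetilde V_i\big((K-x)\cap E\big).
\end{align*}
The corresponding inequality in \cite[Theorem 3]{SY} has $\widetilde V_i(K\cap E)$ in place of the maximum.
\end{rem*}

\end{document}
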